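\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}
\title[Doubly Nonlinear Equations and H\"older Continuity]{Doubly Nonlinear Parabolic Equations and the Sharp Range of H\"older Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{stand}[thm]{Standing Hypotheses}
\newtheorem{struct}[thm]{Structure Conditions}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatornamewithlimits{osc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ol}{\overline}

\begin{document}

\begin{abstract}
We determine when bounded weak solutions of equations modelled on $\partial_t(|u|^{q-1}u)=\Delta_pu$, with measurable coefficients, are locally H\"older continuous. In the regime that remained unresolved, where $p-1$ lies strictly between $1$ and $q$, this happens exactly when $(n-p)\max\{1,q\}\le n(p-1)$. In part of the complementary range, even the model equation has bounded discontinuous solutions. Continuity is obtained from De Giorgi's iteration, expansion of positivity and a lower bound for the mass; the counterexamples are self-similar.
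\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the continuity of bounded solutions of doubly nonlinear parabolic equations in $n$ space dimensions. The model is
\begin{equation}\label{eq_model}
\partial_t\big(|u|^{q-1}u\big)\;=\;\dv\big(|\nabla u|^{p-2}\nabla u\big),\qquad p>1,\quad q>0,
\end{equation}
and we treat all equations
\begin{equation}\label{eq_general}
\partial_t\big(|u|^{q-1}u\big)\;=\;\dv \mathcal A(x,t,u,\nabla u)
\end{equation}
in which $\mathcal A$ has the ellipticity and growth of the $p$-Laplacian and is only measurable in $(x,t)$. Near the level $u=0$, diffusion is slow if $q<p-1$ and fast if $q>p-1$. Near every other level the equation behaves as if $q$ were $1$. Bounded solutions are known to be H\"older continuous whenever these two behaviours do not conflict. What is left is the \emph{mixed regime}
\begin{equation}\label{eq_mixed}
\min\{1,q\}\;<\;p-1\;<\;\max\{1,q\}.
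\end{equation}

We settle the problem in this regime. If
\begin{equation}\label{eq_range}
(n-p)\max\{1,q\}\;\le\; n(p-1),
\end{equation}
then all locally bounded weak solutions of \eqref{eq_general}, of arbitrary sign, are locally H\"older continuous (Theorem~\ref{thm_holder}). If \eqref{eq_range} fails, then there is a bounded, nonnegative, discontinuous solution, and its equation has a continuous coefficient that depends on $u$ alone (Theorem~\ref{thm_sharp}). Beyond a second explicit threshold, continuity fails for the model equation itself (Theorem~\ref{thm_model}). For instance, the function
\begin{equation}\label{eq_example}
u(x,t)=\Big(1+\frac{|x|^3}{3|t|}\Big)^{-1/3}\ \text{ for } t<0,\qquad u(x,t)=0\ \text{ for } t\ge0,
\end{equation}
is a weak solution of $\partial_t(u^8)=\dv(|\nabla u|\nabla u)$ in $\R^5\times\R$. We do not decide whether solutions of the model equation are continuous for exponents between the two thresholds.

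Our method is the combination of De Giorgi's iteration \cite{DeG57} with expansion of positivity \cite{DGV12}, which Gong, Manfredi and Parviainen \cite{GMP12} used for elliptic quasi-minimizers on metric spaces. As in their work, the equation enters only through energy inequalities, and density information on a level set is turned into a pointwise bound on a larger ball without any covering argument. The new difficulty is one of timing. Positivity needs a long time to spread from a slow level, and during that time a fast level may lose all of its positivity. Condition \eqref{eq_range} excludes this loss, because it forces a definite amount of mass to stay in a bounded set. In the counterexamples the loss does occur: a core at the slow level collapses to a point at the very moment when the surrounding solution reaches the fast level.

For $q=1$, H\"older continuity is due to DiBenedetto \cite{DiB86} when $p>2$ and to Chen and DiBenedetto \cite{CD92} when $p<2$. The study of doubly nonlinear equations goes back to Trudinger \cite{Tru68}, and early H\"older estimates were obtained by Ivanov \cite{Iva97}, Porzio and Vespri \cite{PV93}, and Vespri \cite{Ves92}. For solutions of arbitrary sign, the case $q=p-1$ was settled by B\"ogelein, Duzaar and Liao \cite{BDL21}; the case $p>2$, $q<p-1$ by these authors with Sch\"atzler \cite{BDLS23}; and the case $p<2$, $q>p-1$ by Liao and Sch\"atzler \cite{LS22}. For $p=2$, that is, for equations of porous medium type, see Liao \cite{Lia20}. These cases make up the complement of \eqref{eq_mixed}, and none of them needs a condition involving the dimension.

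The work closest to ours is that of Ciani, Henriques, Savchenko, Skrypnik and Yevgenieva \cite{CHSSY26}. They prove H\"older continuity of nonnegative solutions in the mixed regime, under Barenblatt-type restrictions on the exponents, by means of an integral Harnack inequality. We claim no novelty where their theorem and ours overlap. Our contributions are the estimate for sign-changing solutions in the whole closed range \eqref{eq_range}, the necessity of \eqref{eq_range}, and the discontinuous solutions of \eqref{eq_model}. H\"older continuity has also been quoted with no restriction of this kind; see the account of older results in \cite{CHSSY26}. By \eqref{eq_example}, it cannot hold in that generality.

Several of our tools adapt known ones. The argument on time slices in Lemma~\ref{lemma_expansion} follows Chen and DiBenedetto \cite{CD92}, \cite[Chap.~IV]{DiB93}. The first half of Lemma~\ref{lemma_mass} is an integral Harnack inequality in the style of \cite{HP85}, \cite{DH90}, and its second half is a local form of the conservation of mass at the critical exponent, which is classical for fast diffusion \cite{Vaz06}. Intrinsic scaling and the use of two alternatives come from \cite{DiB86}. Phase planes for self-similar solutions are likewise standard \cite{BV06}, \cite{Vaz06}.

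Section~\ref{sect_prelim} collects elementary estimates. In Section~\ref{sect_cacc} we define solutions and derive three Caccioppoli-type inequalities, which lead to the positivity results of Section~\ref{sect_pos}. H\"older continuity is proved in Section~\ref{sect_holder}, and the discontinuous solutions are constructed in Section~\ref{sect_counter}.

\section{Preliminaries}\label{sect_prelim}

\subsection{Notation}

We write $B_r(x)$ for an open ball in $\R^n$, $B_r=B_r(0)$, and $|E|$ for Lebesgue measure. For a function $v(x,t)$ we put $v(t)=v(\cdot,t)$. Pointwise inequalities hold almost everywhere, and oscillations are essential oscillations. Set
$$
\beta(s)=|s|^{q-1}s,\qquad \kappa_-=\min\{1,q\},\qquad \kappa_+=\max\{1,q\}.
$$
The \emph{data} are $n,p,q$ and the constants $\lambda,\Lambda$ of Structure Conditions~\ref{struct}. Unless we indicate otherwise, $c$ and $C$ are positive constants that depend only on the data. The notation $X\approx Y$ means that $X/Y$ lies between two positive constants that depend only on $q$.

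\begin{stand}\label{stand}
Throughout the paper $n\ge1$, $p>1$, $q>0$ and $\kappa_-<p-1<\kappa_+$. In particular, $p\ne2$ and $q\ne p-1$.
\end{stand}

\subsection{Rescaled nonlinearities}

When the range of a solution is mapped onto $[0,1]$, the function $\beta$ becomes a member of the family
$$
b_a(s)\;:=\;\frac{\beta(a+s)-\beta(a)}{\beta(a+1)-\beta(a)},\qquad a\in\R.
$$
Each $b_a$ is continuous and increasing, with $b_a(0)=0$ and $b_a(1)=1$. Since $\beta$ is odd,
\begin{equation}\label{eq_flip}
1-b_a(s)\;=\;b_{-a-1}(1-s).
\end{equation}
The natural time scale at the level $s\in(0,1]$ is
$$
\theta_a(s)\;:=\;b_a(s)\,s^{1-p}.
$$
We usually drop the index $a$. All of our estimates will be uniform in $a$.

\begin{lemma}\label{lemma_b}
For all $a\in\R$ and $0\le s<s+h\le k\le1$,
\begin{equation}\label{eq_incr}
c\Big(\frac hk\Big)^{\kappa_+}b(k)\;\le\; b(s+h)-b(s)\;\le\; C\Big(\frac hk\Big)^{\kappa_-}b(k).
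\end{equation}
Moreover, for $0<s\le1$ and $\bar a=\min\{|a|,1\}$,
\begin{equation}\label{eq_theta}
\theta(s)\approx s^{2-p}\max\{\bar a,s\}^{q-1},\qquad
c\,s^{\kappa_++1-p}\le\theta(s)\le C s^{\kappa_-+1-p}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\beta(x+h)-\beta(x)\approx h(|x|+h)^{q-1}$. This follows from the mean value theorem if $|x|\ge2h$, and from homogeneity and compactness if $|x|\le 2h$. Since $|a|+k\approx|a+s|+k$, we obtain
$$
\frac{b(s+h)-b(s)}{b(k)}\;\approx\;\frac hk\left(\frac{|a+s|+h}{|a+s|+k}\right)^{q-1}.
$$
The fraction in parentheses lies in $[h/k,1]$, which gives \eqref{eq_incr}. The case $s=0$, $k=1$ gives \eqref{eq_theta}.
\end{proof}

The next lemma finds, uniformly in $a$, either a very slow level or a long range of very fast levels.

\begin{lemma}\label{lemma_dichotomy}
Given $\bar k,\eta\in(0,1)$ and $L\ge1$, there is $\underline k=\underline k(\bar k,\eta,L,p,q)>0$ such that for each $a\in\R$ some $k\in[\underline k,\bar k]$ satisfies
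$$
\text{either}\quad \theta(k)\ge L\qquad\text{or}\qquad \max_{[\eta k,k]}\theta\le 1/L .
$$
\end{lemma}

\begin{proof}
Let $k'\le\bar k$. If $|a|\le\eta k'$, then $\theta(s)\approx s^{q+1-p}$ on $[\eta k',k']$. Since $q\neq p-1$, we can fix $k'$ so small that $k=k'$ works for all such $a$. If $|a|>\eta k'$, then $\theta(s)/s^{2-p}$ lies between two positive constants that depend only on $\eta k'$ and $q$. Since $p\ne2$, one sufficiently small $k$ works for all such $a$.
\end{proof}

\subsection{Sobolev and Poincar\'e inequalities}

For a ball $B$, an interval $J$, and a bounded $w\in L^p(J;W_0^{1,p}(B))$, we have the embedding \cite[Chap.~I, Prop.~3.1]{DiB93}
\begin{equation}\label{eq_sobolev}
\int_J\!\int_B|w|^{p(1+\frac pn)}\;\le\; C\Big(\int_J\!\int_B|\nabla w|^p\Big)\Big(\operatorname*{ess\,sup}_{t\in J}\int_B|w(t)|^p\Big)^{\frac pn}.
\end{equation}

Let $\zeta_\rho(x)=\min\{1,(2-|x|/\rho)_+\}$, and let $\mu_\rho$ be the probability measure proportional to $\zeta_\rho^p\,dx$. If $\psi\in W^{1,p}(B_{2\rho})$ vanishes on a subset of $B_\rho$ of measure at least $\alpha|B_\rho|$, then
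\begin{equation}\label{eq_poincare}
\int|\psi|^p\,d\mu_\rho\;\le\; C(n,p,\alpha)\,\rho^p\int|\nabla\psi|^p\,d\mu_\rho .
\end{equation}
Indeed, the unweighted inequality holds on each $B_r$ with $\rho\le r\le2\rho$, and $\zeta_\rho^p$ is an average of indicator functions of such balls.

We also recall two iteration lemmas \cite[Lemmas 7.1 and 6.1]{Giu03}.

\begin{lemma}\label{lemma_iter}
Let $A,A',\sigma>0$ and $N>1$.
\begin{enumerate}
\item If $Y_j\ge0$ satisfy $Y_{j+1}\le AN^jY_j^{1+\sigma}$ and $Y_0\le A^{-1/\sigma}N^{-1/\sigma^2}$, then $Y_j\to0$.
\item If $M\ge0$ is bounded on $[R/2,R]$ and $M(r)\le\frac12M(r')+A(r'-r)^{-\sigma}+A'$ whenever $R/2\le r<r'\le R$, then $M(R/2)\le C(\sigma)(AR^{-\sigma}+A')$.
\end{enumerate}
\end{lemma}

\section{Weak Solutions and Caccioppoli-type Inequalities}\label{sect_cacc}

Let $\Omega\subset\R^n$ be open and let $J$ be an open interval.

\begin{struct}\label{struct}
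The field $\mathcal A(x,t,u,\xi)$ is measurable in $(x,t)\in\Omega\times J$ and continuous in $(u,\xi)\in\R\times\R^n$. For some $0<\lambda\le\Lambda$ it satisfies
$$
\mathcal A(x,t,u,\xi)\cdot\xi\ge\lambda|\xi|^p,\qquad|\mathcal A(x,t,u,\xi)|\le\Lambda|\xi|^{p-1}.
$$
\end{struct}

\begin{defn}
A \emph{locally bounded weak solution} of \eqref{eq_general} is a function
\begin{equation}\label{eq_class}
u\in L^\infty_\loc(\Omega\times J)\cap C(J;L^1_\loc(\Omega))\cap L^p_\loc(J;W^{1,p}_\loc(\Omega))
\end{equation}
that satisfies \eqref{eq_general} in the sense of distributions.
\end{defn}

\begin{defn}
Let $Q=\ol B\times[t_0,t_1]$, where $B$ is a ball. We call $v$ a \emph{normalized solution} on $Q$ if $0\le v\le1$ in $Q$ and if, on some open cylinder containing $Q$, the function $v$ has the regularity \eqref{eq_class} and
\begin{equation}\label{eq_normalized}
\partial_tb_a(v)=\dv F,\qquad F\cdot\nabla v\ge\lambda|\nabla v|^p,\qquad|F|\le\Lambda|\nabla v|^{p-1}
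\end{equation}
for some $a\in\R$ and some measurable vector field $F$.
\end{defn}

By \eqref{eq_flip}, if $v$ is a normalized solution then so is $1-v$, with $-a-1$ in place of $a$. It is therefore enough to study lower bounds. We begin with a well-known chain rule; compare \cite{AL83}.

\begin{lemma}\label{lemma_chain}
Let $v$ be a normalized solution on $Q=\ol B\times[t_0,t_1]$. Let $g:\R\to\R$ be monotone and Lipschitz, and let $H$ satisfy $dH=g\,db$. If $\zeta\ge0$ is Lipschitz on $Q$ and vanishes on $\partial B\times[t_0,t_1]$, then
$$
\int_B\zeta H(v)\,dx\,\Big|_{t_0}^{t_1}\;=\;\iint_Q\Big(H(v)\,\partial_t\zeta-F\cdot\nabla\big(\zeta g(v)\big)\Big)\,dx\,dt .
$$
\end{lemma}

\begin{proof}
For small $h>0$ put $F_h(t)=h^{-1}\int_t^{t+h}F\,ds$. By \eqref{eq_normalized} and continuity in time,
$$
\int_B\frac{b(v(t+h))-b(v(t))}{h}\,\varphi\,dx=-\int_BF_h(t)\cdot\nabla\varphi\,dx,\qquad\varphi\in W^{1,p}_0(B).
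$$
Since $g$ is monotone, $H(s')-H(s)$ lies between $g(s)(b(s')-b(s))$ and $g(s')(b(s')-b(s))$, in an order that depends only on the direction of monotonicity. Choose first $\varphi=\zeta(t)g(v(t))$ and then $\varphi=\zeta(t)g(v(t+h))$, and integrate over $(t_0,t_1)$. It follows that
$$
\iint_Q\zeta(t)\,\frac{H(v(t+h))-H(v(t))}{h}\,dx\,dt
$$
lies between two quantities that both tend to $-\iint_QF\cdot\nabla(\zeta g(v))$ as $h\to0$. Since $t\mapsto H(v(t))$ is continuous in $L^1(B)$, the displayed integral tends to $\int_B\zeta H(v)|_{t_0}^{t_1}-\iint_QH(v)\partial_t\zeta$.
\end{proof}

We use three choices of $g$. The first drives De Giorgi's iteration, the second gives a logarithmic estimate, and the third controls the loss of mass. Functions defined for $s\ge0$ are extended to $s<0$ by constants.

\begin{lemma}[Caccioppoli inequalities]\label{lemma_cacc}
Let $v$ be a normalized solution on $Q=\ol B\times[t_0,t_1]$, let $k\in(0,1]$, and let $\zeta:Q\to[0,1]$ be Lipschitz and vanish on $\partial B\times[t_0,t_1]$.
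\begin{enumerate}
\item With $H_k(s)=\int_s^{\infty}(k-\sigma)_+\,db(\sigma)$, we have
\begin{multline*}
\int_B\zeta^pH_k(v)\,dx\,\Big|_{t_0}^{t_1}+c\iint_Q\zeta^p|\nabla(k-v)_+|^p\\
\le\; C\iint_Q\Big((k-v)_+^p|\nabla\zeta|^p+H_k(v)|\partial_t\zeta|\Big).
\end{multline*}
\item Let $B=B_{2\rho}$ and $\e\in(0,1)$, and put
\begin{gather*}
g(s)=\big((s+\e k)^{1-p}-(k+\e k)^{1-p}\big)_+,\qquad \phi(s)=\int_s^\infty g\,db,\\
\psi=\Big(\log\frac{k+\e k}{v+\e k}\Big)_+ .
\end{gather*}
Then $\Phi(t)=\int\phi(v(t))\,d\mu_\rho$ is absolutely continuous, and
$$
\Phi'(t)+c\int|\nabla\psi(t)|^p\,d\mu_\rho\;\le\; C\rho^{-p}\quad\text{for a.e. } t.
$$
\item If $\zeta$ does not depend on $t$, then for every $h>0$,
$$
\int_B\zeta^pb(v(t_0))\;\le\;2\int_B\zeta^pb(v(t_1))+Ch^{p-1-\kappa_+}\iint_Q|\nabla\zeta|^p\big(b(v)+h^{\kappa_+}\big).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we apply Lemma~\ref{lemma_chain} with the weight $\zeta^p$.

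For (1), take $g(s)=-(k-s)_+$ and $H=H_k$, and use \eqref{eq_normalized} and Young's inequality.

For (2), take $\zeta=\zeta_\rho$ and $H=-\phi$. On $\{v<k\}$ we have $g'(v)=-(p-1)(v+\e k)^{-p}$ and $g(v)\le(v+\e k)^{1-p}$. Hence
$$
F\cdot\nabla\big(\zeta^pg(v)\big)\le-(p-1)\lambda\zeta^p|\nabla\psi|^p+p\Lambda\zeta^{p-1}|\nabla\psi|^{p-1}|\nabla\zeta|,
$$
and Young's inequality gives the claim.

For (3), take $g(s)=1+(1+s/h)^{1-\kappa_+/(p-1)}$ and $H(s)=\int_0^sg\,db$. Since $\kappa_+>p-1$, the function $g$ is decreasing and $1\le g\le2$, so $b\le H\le2b$ on $[0,1]$. By Young's inequality,
\begin{align*}
-F\cdot\nabla\big(\zeta^pg(v)\big)&\ge\lambda\zeta^p|g'(v)||\nabla v|^p-2p\Lambda\zeta^{p-1}|\nabla v|^{p-1}|\nabla\zeta|\\
&\ge-C|\nabla\zeta|^p|g'(v)|^{1-p}\;=\;-C'h^{p-1-\kappa_+}|\nabla\zeta|^p(v+h)^{\kappa_+}.
\end{align*}
Finally, $v^{\kappa_+}\le Cb(v)$ by \eqref{eq_incr}.
\end{proof}

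\section{Expansion of Positivity and Persistence of Mass}\label{sect_pos}

\subsection{Initial Estimates}

The first step is De Giorgi's critical density lemma. We include a version in which a lower bound at the initial time replaces part of the cylinder.

\begin{lemma}\label{lemma_degiorgi}
There is $\e_0\in(0,1)$, depending only on the data, with the following property. Let $v$ be a normalized solution on $\ol B_\rho\times[t_0,t_1]$, let $k\in(0,1]$, and put $\tau=\theta(k)\rho^p$. Suppose that either $t_1-t_0=\tau$, or else $t_1-t_0<\tau$ and $v(t_0)\ge k$ in $B_\rho$. If
$$
\big|\{v<k\}\cap\big(B_\rho\times(t_0,t_1)\big)\big|\;\le\;\e_0\,\tau|B_\rho|,
$$
then $v\ge k/2$ in $B_{\rho/2}\times(\max\{t_0,t_1-2^{-p}\tau\},t_1]$.
\end{lemma}

\begin{proof}
In the second case, redefine $v$ to be $k$ for $t<t_0$. For $j\ge0$ put
$$
k_j=\frac k2(1+2^{-j}),\quad \rho_j=\frac\rho2(1+2^{-j}),\quad Q_j=B_{\rho_j}\times(t_1-\theta(k)\rho_j^p,t_1),
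$$
and let $A_j=\{v<k_j\}\cap Q_j$. Choose a cut-off $\zeta$ that equals $1$ on $Q_{j+1}$ and vanishes on the lateral boundary and the bottom of $Q_j$, with $|\nabla\zeta|\le C2^j/\rho$ and $|\partial_t\zeta|\le C2^j/\tau$.

Apply Lemma~\ref{lemma_cacc}(1) at the level $k_j$, starting from $t_0$ or from the bottom of $Q_j$, whichever is later. In both cases the initial term vanishes. Since $H_{k_j}(v)\le kb(k)\mathbf 1_{\{v<k_j\}}$ and $kb(k)/\tau=k^p/\rho^p$, we obtain
$$
\sup_t\int\zeta^pH_{k_j}(v)\,dx+\iint_{Q_j}\zeta^p|\nabla(k_j-v)_+|^p\;\le\; C2^{jp}\frac{k^p}{\rho^p}|A_j|.
$$
Let $\tilde k_j=(k_j+k_{j+1})/2$ and $w=\zeta(\tilde k_j-v)_+$. By \eqref{eq_incr}, we have $H_{k_j}(v)\ge c2^{-j(1+\kappa_+)}kb(k)$ wherever $v<\tilde k_j$. Therefore
$$
\sup_t\int w^p\,dx\le C2^{j(1+\kappa_++p)}\frac{k^p}{\tau}|A_j|,\qquad\iint_{Q_j}|\nabla w|^p\le C2^{jp}\frac{k^p}{\rho^p}|A_j|.
$$
On $A_{j+1}$ we have $w\ge2^{-j-3}k$. By \eqref{eq_sobolev}, the numbers $Y_j=|A_j|/(\tau|B_\rho|)$ thus satisfy $Y_{j+1}\le CN^jY_j^{1+p/n}$, with $N$ depending only on the data. If $\e_0$ is small, Lemma~\ref{lemma_iter}(1) gives $Y_j\to0$.
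\end{proof}

By continuity in time, a lower bound on a cylinder holds almost everywhere on each of its time slices.

\subsection{Expansion of positivity}

We now pass from an arbitrary positive density to a pointwise bound. The density must be available throughout a time interval that is long compared with the time scales of all the levels involved.

\begin{lemma}[Expansion of positivity]\label{lemma_expansion}
For each $\alpha\in(0,1]$ there are $\eta\in(0,\frac12)$ and $\Gamma\ge1$, depending only on $\alpha$ and the data, with the following property. Let $v$ be a normalized solution on $\ol B_{2\rho}\times[t_0,t_1]$ and let $k\in(0,1]$. If
$$
|\{v(t)\ge k\}\cap B_\rho|\ge\alpha|B_\rho|\ \text{ for all } t\in[t_0,t_1]
\quad\text{and}\quad t_1-t_0\ge\Gamma\rho^p\max_{[\eta k,k]}\theta,
$$
then $v\ge\eta k$ in $B_{\rho/2}\times(t_1-\theta(2\eta k)(\rho/2)^p,t_1]$.
\end{lemma}

Part (1) of the proof shows that lowering the level by a fixed factor reduces the sub-level set by a fixed amount, on every later time slice. Part (2) repeats this until Lemma~\ref{lemma_degiorgi} applies.

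\begin{proof}
Write $\mu=\mu_\rho$ and $\sigma=2^{-n-1}\e_0$.

{\bf Part (1): One step}.
We claim that there are $\e,\e',\delta\in(0,\frac13)$, depending only on $\alpha$ and the data, such that the following holds. If $l\in(0,k]$, $s\in[t_0,t_1]$, $Y\ge2\sigma$, and $\mu\{v(t)<l\}\le Y$ for all $t\in[s,t_1]$, then
\begin{equation}\label{eq_step}
\mu\{v(t)<\e'l\}\le Y-\delta\qquad\text{whenever}\quad s+\e^{1-p}\theta(l)\rho^p\le t\le t_1 .
\end{equation}

Use Lemma~\ref{lemma_cacc}(2) at the level $l$. The function $\psi(t)$ vanishes on $\{v(t)\ge k\}$, and $\psi\ge\log\frac1{2\e}$ on $\{v<\e l\}$. By \eqref{eq_poincare},
$$
\rho^p\Phi'(t)\;\le\; C-c(\alpha)\Big(\log\frac1{2\e}\Big)^p\mu\{v(t)<\e l\}.
$$
Fix $\e$ so small that $\Phi'(t)\le-\rho^{-p}$ at almost every time with $\mu\{v(t)<\e l\}\ge\sigma$. The function $\phi$ is nonincreasing and vanishes on $[l,\infty)$. So at every time in $[s,t_1]$ with $\mu\{v(t)<\e l\}<\sigma$, we have
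$$
\Phi(t)\;\le\; \Phi_*:=\phi(0)\sigma+\phi(\e l)(Y-\sigma).
$$
It follows that $\Phi'\le-\rho^{-p}$ almost everywhere on $\{\Phi>\Phi_*\}\cap[s,t_1]$. Since $\Phi(s)\le\phi(0)\le\e^{1-p}\theta(l)$, we conclude that $\Phi(t)\le\Phi_*$ for the times $t$ in \eqref{eq_step}.

Because $g$ is nonincreasing, its $db$-average over $[0,\e l]$ is at least its average over $[0,l]$. Together with \eqref{eq_incr}, this gives
$$
\frac{\phi(0)-\phi(\e l)}{\phi(0)}\ge\frac{b(\e l)}{b(l)}\ge c\e^{\kappa_+}.
$$
Hence $\Phi_*\le\phi(0)(Y-2\delta)$, where $2\delta=c\e^{\kappa_+}\sigma$. Next, $g(0)\le Cg(\e l)$ because $\e<\frac13$. For $\e'<\e$ this yields
$$
\frac{\phi(0)-\phi(\e'l)}{\phi(0)}\le\frac{g(0)\,b(\e'l)}{g(\e l)\,b(\e l)}\le C\Big(\frac{\e'}\e\Big)^{\kappa_-}.
$$
Fix $\e'$ so that the right side is at most $\delta$. For the times in \eqref{eq_step} we then have
$$
\phi(0)\,\mu\{v(t)<\e'l\}\le\Phi(t)+\phi(0)-\phi(\e'l)\le\phi(0)(Y-\delta),
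$$
which proves the claim.

{\bf Part (2): Iteration}.
Let $N=\lceil1/\delta\rceil$, $\eta=\frac12(\e')^N$ and $\Gamma=N\e^{1-p}+1$. Apply \eqref{eq_step} successively with $l=(\e')^jk$ and $Y=\max\{1-j\delta,2\sigma\}$, for $j=0,\dots,N-1$. These steps use a total time of at most $(\Gamma-1)\rho^p\max_{[\eta k,k]}\theta$. Consequently
$$
|\{v(t)<2\eta k\}\cap B_\rho|\le2\sigma|B_{2\rho}|=\e_0|B_\rho|
\qquad\text{for } t_1-\theta(2\eta k)\rho^p\le t\le t_1 .
$$
Lemma~\ref{lemma_degiorgi}, at the level $2\eta k$, completes the proof.
\end{proof}

\subsection{Persistence of mass}

The next lemma is the only place in the continuity proof where \eqref{eq_range} is needed. It shows that a positive density survives for any prescribed length of time, provided that we look for it in a large enough ball.

\begin{lemma}\label{lemma_mass}
Assume \eqref{eq_range}. For each $T\ge1$ there are $R\ge2$ and $\alpha,k\in(0,1)$, depending only on $T$ and the data, with the following property. If $v$ is a normalized solution on $\ol B_R\times[t_0,t_1]$, where $0\le t_1-t_0\le T$, and if
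$$
|\{v(t_0)\ge\tfrac12\}\cap B_1|\ge\tfrac12|B_1|,
$$
then $|\{v(t_1)\ge k\}\cap B_R|\ge\alpha|B_R|$.
\end{lemma}

We first bound the mass at intermediate times, independently of $R$. Among many dyadic annuli, one must then be almost empty, and little mass can cross it. This second step is what allows equality in \eqref{eq_range}.

\begin{proof}
Write $\kappa=\kappa_+$ and $d=\kappa+1-p>0$, so that \eqref{eq_range} reads $nd\le p\kappa$. Constants $C_T$ depend only on $T$ and the data. Let $R=2^{N+1}$, with an integer $N\ge1$ to be chosen. By \eqref{eq_incr}, we have $\int_{B_1}b(v(t_0))\ge m$ for some $m\in(0,1)$ that depends only on the data. We will show that
\begin{equation}\label{eq_masslower}
\int_{B_R}b(v(t_1))\,dx\;\ge\; m/4 .
\end{equation}
We may assume that the left side is at most $1$.

{\bf Part (1): An upper bound}.
Put $M(r)=\sup_{t_0\le t\le t_1}\int_{B_r}b(v(t))$. For $R/2\le r<r'\le R$, apply Lemma~\ref{lemma_cacc}(3) on the intervals $[t,t_1]$, with a cut-off between $B_r$ and $B_{r'}$. This gives
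$$
M(r)\le2+\frac{CT}{h^d(r'-r)^p}\big(M(r')+h^\kappa R^n\big).
$$
The choice $h^d=2CT(r'-r)^{-p}$ leads to
$$
M(r)\le\tfrac12M(r')+2+C_TR^n(r'-r)^{-p\kappa/d}.
$$
By Lemma~\ref{lemma_iter}(2), we have $M(R/2)\le C_T(1+R^{n-p\kappa/d})\le 2C_T$.

{\bf Part (2): Choice of an annulus}.
By Part (1), one of the radii $r=1,2,\dots,2^{N-1}$ satisfies
$$
\int_{t_0}^{t_1}\!\int_{B_{2r}\setminus B_r}b(v)\,dx\,dt\;\le\;\frac{C_T}N .
$$
Apply Lemma~\ref{lemma_cacc}(3) with $\zeta=\zeta_r$ and $h^\kappa=r^{-n}/N$. Since $r\ge1$ and $nd\le p\kappa$,
$$
m\le2\int_{B_R}b(v(t_1))+C_T\frac{(Nr^n)^{d/\kappa}}{r^pN}
\le2\int_{B_R}b(v(t_1))+C_TN^{-(p-1)/\kappa}.
$$
Fix $N$ so that the last term is at most $m/2$. This proves \eqref{eq_masslower}.

Finally, use \eqref{eq_incr} to choose $k$ with $b(k)|B_R|\le m/8$ for every $a$. Since $b(v)\le1$, inequality \eqref{eq_masslower} implies $|\{v(t_1)\ge k\}\cap B_R|\ge m/8$.
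\end{proof}

\section{H\"older Continuity of Weak Solutions}\label{sect_holder}

The key step is a reduction of oscillation that is uniform over the whole family $b_a$. The idea is as follows. If $v$ is frequently below $\frac12$ on half of the unit ball, then persistence of mass fills in the gaps between those times, and positivity of $1-v$ expands. Otherwise, $v$ is positive on a ball at some earlier time. A very slow level carries this pointwise bound up to the present. If no such level is available, there is a long range of very fast levels, at which the surviving mass expands almost at once.

\begin{lemma}\label{lemma_osc}
Assume \eqref{eq_range}. There are $K\ge2$ and $\eta_0\in(0,\frac12)$, depending only on the data, such that every normalized solution $v$ on $\ol B_K\times[-K,0]$ satisfies
$$
\text{either}\quad v\ge\eta_0\quad\text{or}\quad v\le1-\eta_0\qquad\text{in } B_{1/K}\times(-1/K,0].
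$$
\end{lemma}

\begin{proof}
{\bf Part (1): Choice of constants}.
By \eqref{eq_theta}, on each compact subinterval of $(0,1]$ the function $\theta_a$ is bounded above and below, uniformly in $a$. We can therefore make the following choices in order, each depending only on the data.
\begin{itemize}
\item Choose $T_1\ge1$ so that the time condition of Lemma~\ref{lemma_expansion}, for $(\rho,\alpha,k)=(1,\frac12,\frac12)$, holds on intervals of length $T_1$ for every $a$. That lemma then gives a lower bound $\eta_1\in(0,1)$ on $B_{1/2}$ during at least the last $\tau_1$ units of time, where $0<\tau_1\le T_1$.
\item Let $(R_1,\alpha_1,k_1)$ be given by Lemma~\ref{lemma_mass} for the time $T_1$.
\item Choose $T_2$ so that the time condition of Lemma~\ref{lemma_expansion}, for $(R_1,\alpha_1,k_1)$, holds on intervals of length $T_2$ for every $a$. Put $T=T_1+T_2$.
\item Let $(R_2,\alpha_2,k_2)$ be given by Lemma~\ref{lemma_mass} for the time $T$, and let $\eta_2,\Gamma_2$ be given by Lemma~\ref{lemma_expansion} for $\alpha_2$.
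\end{itemize}
Let $K\ge\max\{T,2R_1,2R_2\}$. Call a time $t$ \emph{high} if $|\{v(t)\ge\frac12\}\cap B_1|\ge\frac12|B_1|$, and \emph{low} otherwise.

{\bf Part (2): First alternative}.
Suppose that $[t-T_1,t]$ contains a low time for every $t\in[-T_2,0]$. Applying Lemma~\ref{lemma_mass} to $1-v$ from that low time, we get
$$
|\{1-v(t)\ge k_1\}\cap B_{R_1}|\ge\alpha_1|B_{R_1}|\qquad\text{for all } t\in[-T_2,0].
$$
By Lemma~\ref{lemma_expansion} and the choice of $T_2$, we have $1-v\ge c$ in $B_c\times(-c,0]$.

{\bf Part (3): Second alternative}.
Otherwise there is $t_*\in[-T_2,0]$ such that all times in $[t_*-T_1,t_*]$ are high. This has two consequences. First, by Lemma~\ref{lemma_expansion},
\begin{equation}\label{eq_pointwise}
v(t_0)\ge\eta_1\ \text{ in } B_{1/2},\qquad\text{where } t_0:=t_*-\tau_1/2\in[-T,-\tau_1/2].
\end{equation}
Second, $t_*-T_1\in[-T,-1]$ is a high time, so Lemma~\ref{lemma_mass} gives
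\begin{equation}\label{eq_density}
|\{v(t)\ge k_2\}\cap B_{R_2}|\ge\alpha_2|B_{R_2}|\qquad\text{for all } t\in[-1,0].
\end{equation}
Apply Lemma~\ref{lemma_dichotomy} with
$$
\bar k=\min\{\eta_1,k_2\},\qquad\eta=\eta_2,\qquad L=\max\{2^pT/\e_0,\ \Gamma_2R_2^p\}.
$$
It provides a level $k\in[\underline k,\bar k]$, where $\underline k$ depends only on the data.

If $\theta(k)\ge L$, then $\tau=\theta(k)2^{-p}$ satisfies $|t_0|\le T\le\e_0\tau$. The density condition in Lemma~\ref{lemma_degiorgi} then holds automatically on $B_{1/2}\times(t_0,0)$. By \eqref{eq_pointwise}, that lemma gives $v\ge k/2$ in $B_{1/4}\times(-\min\{\tau_1/2,2^{-p}\},0]$.

If instead $\max_{[\eta_2k,k]}\theta\le1/L$, then by \eqref{eq_density} Lemma~\ref{lemma_expansion} applies on $\ol B_{2R_2}\times[-1,0]$ at the level $k$. It gives $v\ge\eta_2k$ in $B_{R_2/2}\times(-c,0]$.

In all cases the bound and the size of the cylinder depend only on the data. It remains to take $\eta_0$ small and to enlarge $K$.
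\end{proof}

Iterating this lemma along intrinsically scaled cylinders gives the first main result.

\begin{thm}\label{thm_holder}
Assume Standing Hypotheses~\ref{stand}, Structure Conditions~\ref{struct}, and $(n-p)\max\{1,q\}\le n(p-1)$. There are $C\ge1$ and $\alpha\in(0,1)$, depending only on the data, with the following property. Let $u$ be a locally bounded weak solution of \eqref{eq_general}, let $M>0$, and put
$$
Q_r=B_r(x_0)\times(t_0-M^{q+1-p}r^p,t_0).
$$
If $Q_\rho\Subset\Omega\times J$ and $|u|\le M$ in $Q_\rho$, then
\begin{equation}\label{eq_holder}
\osc_{Q_r}u\;\le\; CM\Big(\frac r\rho\Big)^\alpha\qquad\text{for } 0<r\le\rho .
\end{equation}
Consequently, $u$ agrees almost everywhere with a locally H\"older continuous function.
\end{thm}

\begin{proof}
For an interval $I=[m,m+\omega]$ with $\omega>0$, and for $r>0$, put
$$
\vartheta(I)=\frac{\beta(m+\omega)-\beta(m)}{\omega^{p-1}},\qquad
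Q(I,r)=\ol B_{Kr}(x_0)\times[t_0-K\vartheta(I)r^p,t_0].
$$
Suppose that $Q(I,r)\subset\Omega\times J$ and that $u$ takes values in $I$ there. Then
$$
v(x,t)=\frac{u\big(x_0+rx,\,t_0+\vartheta(I)r^pt\big)-m}{\omega}
$$
is a normalized solution on $\ol B_K\times[-K,0]$, with $a=m/\omega$ and $F=(r/\omega)^{p-1}\mathcal A$. By Lemma~\ref{lemma_osc}, there is an interval $I'\subset I$ of length $(1-\eta_0)\omega$ such that $u$ takes values in $I'$ on
$$
B_{r/K}(x_0)\times(t_0-\vartheta(I)r^p/K,t_0].
$$
Since $\eta_0<\frac12$, inequality \eqref{eq_incr} gives $c\,\vartheta(I)\le\vartheta(I')\le2^{p-1}\vartheta(I)$. Hence the last cylinder contains $Q(I',\sigma r)$, where $\sigma=1/(2K^2)$.

Start from $I_0=[-M,M]$ and $r_0=\rho/(2K)$. Then $\vartheta(I_0)=2^{2-p}M^{q+1-p}$ and $Q(I_0,r_0)\subset\ol{Q_\rho}$. By induction we find intervals $I_j$, of length $2M(1-\eta_0)^j$, such that $u$ takes values in $I_j$ on $Q(I_j,\sigma^jr_0)$, and $\vartheta(I_j)\ge c^j\vartheta(I_0)$. Thus $Q(I_j,\sigma^jr_0)$ contains $Q_{\sigma_1^{j+1}\rho}$ for some $\sigma_1\in(0,1)$ that depends only on the data. This proves \eqref{eq_holder}, for any $\alpha\in(0,1)$ with $\sigma_1^\alpha\ge1-\eta_0$.

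Every small space-time ball lies in a cylinder $Q_r$ with a slightly later vertex, where $r$ is bounded by a multiple of a positive power of its radius. So \eqref{eq_holder} gives a power decay of the oscillation on balls, locally uniformly, and the last assertion follows.
\end{proof}

\section{Discontinuous Solutions}\label{sect_counter}

We now show that \eqref{eq_range} cannot be relaxed. In this section $1<p<n$, and we write
$$
\nu=\frac{n-p}{p-1},\qquad\gamma=\frac p{p-2}.
$$
The failure of \eqref{eq_range} means precisely that $p<n$ and $\kappa_+>n/\nu$. We look for nonnegative solutions of
\begin{equation}\label{eq_D}
\partial_t(u^q)\;=\;\dv\big(D(u)|\nabla u|^{p-2}\nabla u\big),
\end{equation}
where $D$ is continuous and lies between two positive constants. Such an equation satisfies Structure Conditions~\ref{struct}. Our solutions shrink in a self-similar way while keeping their height.

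\begin{lemma}\label{lemma_profile}
Let $U\in C^1(0,\infty)$ be nonnegative, bounded, monotone and nonconstant, with $r|U'(r)|$ bounded. Suppose that $U^q$ and $G:=D(U)r^{n-1}|U'|^{p-2}U'$ are locally absolutely continuous and that
\begin{equation}\label{eq_ode}
G'\;=\;\frac1p\,r^n(U^q)'\qquad\text{a.e.\ in }(0,\infty).
\end{equation}
Then the function
$$
u(x,t)=U\big(|x|(-t)^{-1/p}\big)\ \text{ for } t<0,\qquad u(x,t)=U(\infty)\ \text{ for } t\ge0,
$$
is a bounded weak solution of \eqref{eq_D} in $\R^n\times\R$. No representative of $u$ is continuous at the origin.
\end{lemma}

\begin{proof}
We have $|\nabla u|\le C/|x|$, which is locally in $L^p$ because $p<n$. By dominated convergence, $u$ and $u^q$ are continuous in time with values in $L^1_\loc$. Thus $u$ has the regularity \eqref{eq_class}.

For $t<0$ and $x\ne0$, put $r=|x|(-t)^{-1/p}$. The two sides of \eqref{eq_D} are $r(U^q)'/(p|t|)$ and $r^{1-n}G'/|t|$, and they agree by \eqref{eq_ode}. Multiplying a test function by a spatial cut-off that vanishes for $|x|<\e$ and equals $1$ for $|x|>2\e$ produces an error $O(\e^{n-p})$. So \eqref{eq_D} holds in $\{t<0\}$. It is trivial in $\{t>0\}$, and it holds across $t=0$ by the continuity of $u^q$ in time.

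In every neighbourhood of the origin, the essential oscillation of $u$ equals $|U(0+)-U(\infty)|>0$.
\end{proof}

To cover the whole range, we prescribe the profile and then solve \eqref{eq_ode} for the coefficient.

\begin{thm}\label{thm_sharp}
Assume Standing Hypotheses~\ref{stand} and $(n-p)\max\{1,q\}>n(p-1)$. Then there is a continuous function $D$, lying between two positive constants, for which \eqref{eq_D} has a weak solution $u:\R^n\times\R\to[0,1]$ with no representative continuous at the origin.
\end{thm}

\begin{proof}
For $s\in[0,1]$ put
$$
y(s)=\nu\int_s^1\sigma^{-\kappa_-/(p-1)}\,d\sigma,
$$
which is finite because $\kappa_-<p-1$. The function $y^{-1/\nu}$ maps $[0,1)$ increasingly onto an interval $[R,\infty)$ with $R>0$. Let $S$ be its inverse, extended by $S=0$ on $(0,R)$. Differentiating the identity $r^{-\nu}=y(S(r))$ and using $(\nu+1)(p-1)=n-1$, we find
\begin{equation}\label{eq_S}
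r^{n-1}(S')^{p-1}\;=\;S^{\kappa_-}.
\end{equation}
In particular, $S\in C^1(0,\infty)$ and $rS'\le R^{-\nu}$.

Let $w(s)=q\,s^{\kappa_--1}(1-s)^{\kappa_+-1}$, and define
$$
\widetilde D(s)\;=\;\frac1{p\,s^{\kappa_-}}\int_0^sy(\sigma)^{-n/\nu}w(\sigma)\,d\sigma .
$$
As $s\to0$, this tends to $qR^n/(p\kappa_-)>0$. Near $\sigma=1$ the integrand is comparable to $(1-\sigma)^{\kappa_+-1-n/\nu}$, which is integrable because $\kappa_+>n/\nu$. Hence $\widetilde D$ is continuous and positive on $[0,1]$. By \eqref{eq_S}, the function $\widetilde D(S)r^{n-1}(S')^{p-1}$ is locally absolutely continuous, and
$$
\big(\widetilde D(S)\,r^{n-1}(S')^{p-1}\big)'\;=\;\frac1p\,r^nw(S)S'\qquad\text{for } r>R .
$$

If $p<2$, then $\kappa_-=q$ and $\kappa_+=1$. We take $U=S$ and $D=\widetilde D$, so that $(U^q)'=w(S)S'$. If $p>2$, then $\kappa_-=1$ and $\kappa_+=q$. We take $U=1-S$ and $D(s)=\widetilde D(1-s)$, so that $(U^q)'=-w(S)S'$. In both cases \eqref{eq_ode} holds, trivially so for $r<R$. Extend $D$ by constants outside $[0,1]$ and apply Lemma~\ref{lemma_profile}.
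\end{proof}

\begin{cor}
Under Standing Hypotheses~\ref{stand}, the following are equivalent for the class of equations \eqref{eq_general} that satisfy Structure Conditions~\ref{struct}:
\begin{enumerate}
\item $(n-p)\max\{1,q\}\le n(p-1)$;
\item all locally bounded weak solutions are locally H\"older continuous;
\item all locally bounded weak solutions are continuous;
\item all bounded weak solutions in $\R^n\times(-\infty,0)$ are constant.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) holds, then Theorem~\ref{thm_holder} gives (2) and (3), and (4) follows by letting $\rho\to\infty$ in \eqref{eq_holder}. If (1) fails, the solution in Theorem~\ref{thm_sharp} violates the other three statements.
\end{proof}

We finish with the model equation. Define
$$
q_*\;:=\;\frac{n+\gamma}\nu\;=\;\frac{p-1}{n-p}\Big(n+\frac p{p-2}\Big).
$$
If $2<p<n$, then $q_*>n/\nu$. If $1<p<\frac{2n}{n+1}$, then $0<q_*<p-1$. At $q=q_*$ there is an explicit solution. It corresponds to a straight line in a phase plane, and this line serves as a barrier for the other values of $q$.

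\begin{thm}\label{thm_model}
Suppose that
$$
\text{either}\quad 2<p<n\ \text{ and }\ q\ge q_*,\qquad\text{or}\quad 1<p<\tfrac{2n}{n+1}\ \text{ and }\ 0<q\le q_* .
$$
Then the model equation \eqref{eq_model} has a bounded nonnegative weak solution in $\R^n\times\R$ with no representative continuous at the origin.
\end{thm}

\begin{proof}
In each case we construct a profile as in Lemma~\ref{lemma_profile}, with $D\equiv1$. We will use the identity $(p-1)(\nu+\gamma)=n+\gamma$, and the fact that this number is positive.

{\bf Part (1): The explicit solution}.
Let $q=q_*$, and put
$$
U(r)=\big(1\pm c_*r^\gamma\big)_+^{-\nu/\gamma},\qquad c_*=\nu^{-1}(p\nu)^{-1/(p-2)},
$$
where $\pm$ is the sign of $p-2$. With $W=1\pm c_*r^\gamma$, we compute on $\{W>0\}$ that
\begin{align*}
U'&=\mp\nu c_*r^{\gamma-1}W^{-\nu/\gamma-1},\\
G&=\mp(\nu c_*)^{p-1}r^{n+\gamma}W^{-(n+\gamma)/\gamma},\\
G'&=\mp(\nu c_*)^{p-1}(n+\gamma)\,r^{n+\gamma-1}W^{-(n+\gamma)/\gamma-1},\\
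\tfrac1p\,r^n(U^q)'&=\mp\tfrac1p\,c_*(n+\gamma)\,r^{n+\gamma-1}W^{-(n+\gamma)/\gamma-1}.
\end{align*}
The last two lines agree, because $(\nu c_*)^{p-2}=1/(p\nu)$. If $p<2$, then $\gamma<0$, so $U$, $U'$ and $G$ tend to $0$ at the zero of $W$. In both cases $0\le U\le1$ and $r|U'|$ is bounded, so Lemma~\ref{lemma_profile} applies. The choice $n=5$, $p=3$ gives \eqref{eq_example}.

{\bf Part (2): The phase plane}.
Let a dot denote $r\frac d{dr}$. Where $U>0$ and $U'\ne0$, put
\begin{equation}\label{eq_XZ}
X=-\frac{\dot U}U,\qquad Z=\frac q{p(p-1)}\,r^pU^{q+1-p}|X|^{2-p}.
\end{equation}
Then $G=-r^{n-p}U^{p-1}|X|^{p-2}X$, and \eqref{eq_ode} reads $\dot G/G=(p-1)Z$. With $Z_0=\nu+\gamma>0$, we obtain
\begin{equation}\label{eq_LV}
\dot X=X(X+Z-\nu),\qquad\dot Z=Z\big((p-2)(Z_0-Z)-(q-1)X\big).
\end{equation}
Conversely, take a solution of \eqref{eq_LV} with $X\neq0$ and $Z>0$, and define $U$ by the second formula in \eqref{eq_XZ}. Logarithmic differentiation gives $\dot U/U=-X$, so $U$ solves \eqref{eq_ode}.

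Let $\ell=Z-Z_0(1-X/\nu)$. Using $q_*=(p-1)Z_0/\nu$, we find
\begin{equation}\label{eq_ell}
\dot X=X\Big(\ell+\gamma\Big(1-\frac X\nu\Big)\Big),\qquad
\dot\ell=(q_*-q)XZ+\big(X-(p-2)Z\big)\ell .
\end{equation}
The axes $\{X=0\}$ and $\{Z=0\}$ are invariant. Therefore the region
$$
\mathcal R=\{(q_*-q)X<0,\ Z>0,\ \ell<0\}
$$
is invariant as $r$ increases.

{\bf Part (3): The case $p>2$, $q>q_*$}.
Here $\mathcal R$ is a bounded triangle on which $0<X<\nu$. In the coordinates $(X,\ell)$, the linearization at the equilibrium $X=\ell=0$ is
$$
\dot X=\gamma X,\qquad\dot\ell=(q_*-q)Z_0X-(p-2)Z_0\ell .
$$
This is a hyperbolic saddle. By the unstable manifold theorem, there is an orbit with $X>0$ that tends to it as $r\to0$, and along which
$$
\frac\ell X\;\longrightarrow\;\frac{(q_*-q)Z_0}{\gamma+(p-2)Z_0}\;<\;0 .
$$
This orbit lies in $\mathcal R$ for small $r$. Hence it exists and stays in $\mathcal R$ for all $r>0$.

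The corresponding profile $U$ is positive and strictly decreasing. Since $\dot X/X\to\gamma>0$ as $r\to0$, the integral $\int_0^1X\,dr/r$ converges, so $U$ is bounded. Finally, $r|U'|=XU\le\nu U$, and Lemma~\ref{lemma_profile} applies.

{\bf Part (4): The case $p<2$, $q<q_*$}.
Now $X<0$ in $\mathcal R$. In the variables $A=-1/X$ and $B=-Z/X$, with a new independent variable $\tau$ given by $d\log r=A\,d\tau$, system \eqref{eq_LV} becomes
$$
\frac{dA}{d\tau}=A(1+\nu A-B),\qquad\frac{dB}{d\tau}=B\big(q+nA-(p-1)B\big).
$$
The equilibrium $(0,\frac q{p-1})$ has eigenvalues $1-\frac q{p-1}>0$ and $-q<0$. Take the branch of its unstable manifold on which $A>0$. Along it $A$ decays exponentially as $\tau\to-\infty$, so we may put $\log r=\int_{-\infty}^\tau A$. We obtain a solution of \eqref{eq_LV} for $r$ slightly larger than $1$, and its profile satisfies $\log U=\tau+\text{const}$. As $r\downarrow1$,
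$$
U\to0,\qquad G=\frac q{p(p-1)}\frac{r^nU^q}B\to0,\qquad
A\ell=B-Z_0A-\frac{q_*}{p-1}\to\frac{q-q_*}{p-1}<0 .
$$
Thus the orbit starts in $\mathcal R$ and stays there.

In $\mathcal R$ we have $\dot X/X\le\gamma<0$ by \eqref{eq_ell}, and $0<Z<Z_0(1+|X|/\nu)$. So the orbit exists for all $r>1$, and $|X|=O(r^\gamma)$ as $r\to\infty$. It follows that $U$ increases to a finite limit and that $rU'=|X|U$ tends to $0$ at infinity. Extend $U$ by $0$ on $(0,1]$. Since $U$ and $G$ vanish as $r\downarrow1$, the extension is $C^1$ and satisfies all the hypotheses of Lemma~\ref{lemma_profile}.
\end{proof}

\end{document}
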